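# Intersections of two quadrics and Kummer varieties in every genus and every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura and Kondō extended Klein's correspondence between quadratic line complexes, curves of genus 2 and Kummer surfaces to characteristic two. We extend it to every genus $g\ge2$ and every 2-rank, and we invert it. Over any base scheme, smooth intersections of two quadrics in $\mathbf P^{2g+1}$ are equivalent to hyperelliptic curves of genus $g$ with a 2-covering of $\mathrm{Pic}^1$. This gives a Torelli theorem, one normal form for all characteristics, and all automorphism group schemes. We also prove the Desale–Ramanan theorem for every 2-rank. Finally, the genus $g$ analogue of Klein's singular surface is the image of the Jacobian under $|2\Theta|$. It is isomorphic to the Kummer variety except in characteristic two with $g\ge3$, where it is never normal.

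## 1. Introduction

Throughout, $g\ge2$. Let $X\subset\mathbf P^{2g+1}$ be a smooth intersection of two quadrics. The rulings of the quadrics containing $X$ form a double cover $C$ of the pencil. Write $J$ for the Jacobian of $C$, and $F$ for the scheme of $(g-1)$-planes in $X$.

### 1.1. Known results

**Characteristic $\ne2$.** Over an algebraically closed field, $F\cong J$ (Reid [Re], Desale–Ramanan [DR], Donagi [Do]). The variety of $(g-2)$-planes is a moduli space of rank two bundles on $C$ ([Ne] and [NR] for $g=2$, [DR] in general). Over non-closed fields, Wang [Wa] showed that $F$ is a 2-covering of $\mathrm{Pic}^1_C$. See [BGW] for the arithmetic of these coverings, [HT] for automorphisms, and [GGL] for relative and twisted versions. Laga and Thorne [LT] showed that $|2\Theta|$ embeds $J/\pm1$ in a spinor variety.

**Characteristic two.** The results known to me assume either that $C$ is ordinary or that $g=2$.

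- Bhosle [Bh] treated pencils whose Pfaffian has distinct roots, that is, ordinary $C$. She gave a normal form and, using vector bundles, proved $F\cong J$.
- Under the same hypothesis, Zhang [Zh] proved $\mathrm{Aut}^0_X\cong\mu_2^g$ and described the component group.
- For $g=2$, Benoist and Wittenberg [BW, Theorem 4.5] described $F$ as a torsor under the Jacobian of a genus 2 curve, over any field.
- For $g=2$, Katsura and Kondō [KK] computed the curve, Klein's singular surface and the surface of singular lines, separately for each of the three 2-ranks. They proved that the singular surface is $J/\pm1$. Gonzalez-Hernandez [Go] gave further explicit models of these surfaces.

### 1.2. Results

For a scheme $S$, let $\mathcal X_g(S)$ be the groupoid of $S$-schemes that are, étale locally on $S$, smooth complete intersections of two quadrics in $\mathbf P^{2g+1}$.

A *hyperelliptic curve* over $S$ is a smooth proper curve $C\to S$, with geometrically connected fibres of genus $g$, that has a finite locally free map $\pi:C\to P$ of degree 2 to a smooth proper curve of genus 0 over $S$. The map $\pi$ is the canonical morphism onto its image, so it is determined by $C$ [LK].

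A *2-covering* of $\mathrm{Pic}^1_{C/S}$ is a $J$-torsor $F$ with a morphism $\lambda:F\to\mathrm{Pic}^1_{C/S}$ such that $\lambda(x+a)=\lambda(x)+2a$.

**Theorem A.** *Let $S$ be any scheme and $X\in\mathcal X_g(S)$. Then $C$ is a hyperelliptic curve of genus $g$, and $F$ is canonically a 2-covering of $\mathrm{Pic}^1_{C/S}$. The functor*
$$X\longmapsto(C,F,\lambda)$$
*is an equivalence from $\mathcal X_g(S)$ to the groupoid of hyperelliptic curves of genus $g$ over $S$ with a 2-covering of $\mathrm{Pic}^1$. There is an exact sequence of group schemes, for the fppf topology,*
$$1\to J[2]\to\mathrm{Aut}_{X/S}\to\mathrm{Aut}_{C/S}\to1.\tag{1.1}$$

In the next three statements, $k$ is an algebraically closed field of any characteristic and $X\in\mathcal X_g(k)$.

**Corollary B.**

1. *The map $X\mapsto C$ is a bijection from isomorphism classes in $\mathcal X_g(k)$ to isomorphism classes of hyperelliptic curves of genus $g$.*
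2. *The curve $C$ has an equation $z^2+h(t)z=f(t)$ with $h=1+h_1t+\dots+h_{g+1}t^{g+1}$ and $f=f_2t^2+\dots+f_{2g+2}t^{2g+2}$. For any such equation, $X$ is isomorphic to the zero locus of*
$$q_0=\sum_{i=0}^gx_iy_i,\qquad q_1=y_0^2+y_0\sum_{i=0}^gh_{i+1}x_i-\sum_{i=1}^gx_{i-1}y_i-\sum_{j=0}^{2g}f_{j+2}\,x_{\lfloor j/2\rfloor}x_{\lceil j/2\rceil}.\tag{1.2}$$
3. *Suppose $\operatorname{char}k=2$ and $C$ has 2-rank $\rho$. Then $\mathrm{Aut}_X^0\cong J[2]^0$, which has order $2^{2g-\rho}$. The group $\mathrm{Aut}_X(k)$ is an extension of $\mathrm{Aut}_C(k)$ by $(\mathbf Z/2)^\rho$. The space $H^0(X,T_X)\cong H^1(C,\mathcal O_C)$ has dimension $g$.*

Now let $q_0$ be any nondegenerate member of the pencil. Let $\Omega\subset\mathbf P^{2^g-1}$ be one of its two families of maximal isotropic subspaces, in the spinor embedding. The *singular variety* is
$$K=\{\Pi\in\Omega:\ X\cap\mathbf P(\Pi)\text{ is a union of two, possibly equal, hyperplanes of }\mathbf P(\Pi)\},$$
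with its reduced structure. For $g=2$ we have $\Omega=\mathbf P^3$, and $K$ is the singular surface of Klein and of [KK]. Each $(g-1)$-plane in $X$ lies in exactly one member of $\Omega$. This defines a morphism $\kappa:F\to\Omega$.

**Theorem C.** *For a suitable choice of origin, identifying $F$ with $J$, the following hold.*

1. *The map $\kappa$ induces a bijective morphism $J/\pm1\to K$. This is the normalization of $K$, and it is an isomorphism outside the image of $J[2](k)$.*
2. *Up to a translation, $\kappa:J\to\mathbf P^{2^g-1}$ is given by the complete linear system $|2\Theta|$.*
3. *If $\operatorname{char}k\ne2$ or $g=2$, then $K\cong J/\pm1$. If $\operatorname{char}k=2$ and $g\ge3$, then $K$ is non-normal at every point of $\kappa(J[2](k))$.*

*In particular, in characteristic two, $|2\Theta|$ does not embed the Kummer variety of any hyperelliptic Jacobian of dimension at least 3.*

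**Theorem D.** *The scheme of $(g-2)$-planes in $X$ is isomorphic to the moduli space of stable rank two bundles on $C$ with fixed determinant of odd degree.*

**What is new.** The proofs are uniform in the characteristic. The new content lies in characteristic two and in mixed characteristic.

- There, the equivalence in Theorem A is, to my knowledge, new for every $g$.
- For non-ordinary curves of genus $g\ge3$, even the isomorphism $F\cong J$ is new.
- Corollary B and Theorem D need no ordinarity hypothesis. In particular, (1.1) extends Zhang's results to all smooth $X$; compare [Zh, Conjecture 4.9].
- Theorem C extends the identification $K\cong J/\pm1$ of [KK, Corollary 1.4] to every genus and shows exactly where normalization is needed.

Section 6.4 gives one equation that replaces the three quartics of [KK, Theorem 1.1].

**Sources of the method.** We use hyperbolic reduction and its inverse, as in [ABB], [JS] and [Ku], and the description of binary forms by Kneser and Wood [Kn, Wo]. We also use Clifford modules attached to linear subspaces, as in [Ad], [ES] and [LZ]. The ring of norms in §6.3 comes from the study of wild involutions; see [LS].

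## 2. Hyperbolic reduction

Projective bundles parametrize lines. A subbundle is *isotropic* if the quadratic form itself vanishes on it.

A *pencil* over $S$ is a vector bundle $V$ of rank $2g+2$ with a rank two subbundle $A\subset\mathrm{Sym}^2(V^\vee)$. On $p:P=\mathbf P(A)\to S$ there is a tautological quadratic form $q:V_P\to\mathcal O_P(1)$, with polar form
$$b(x,y)=q(x+y)-q(x)-q(y).$$
The pencil is *smooth* if its base locus $X\subset\mathbf P(V)$ is smooth of relative dimension $2g-1$. By the Jacobian criterion, this means that in every geometric fibre
$$b_t(x,\cdot)\ne0\qquad\text{for all }t\in P,\ [x]\in X.\tag{2.1}$$

Let $I_r\subset\mathrm{Gr}(r,V)$ be the scheme of rank $r$ subbundles isotropic for the whole pencil. Thus $F=I_g$.

**Lemma 2.1.** *For a smooth pencil and $1\le r\le g$, the map $I_r\to S$ is smooth, projective and surjective, of relative dimension $r(2g+1-2r)$. Moreover $I_{g+1}=\emptyset$.*

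*Proof.* The scheme $I_r$ is the zero locus of a section of a bundle of rank $r(r+1)$. Take a geometric point $W$ of $I_r$ and a basis $q_0,q_1$ of the pencil. The derivative of the section is
$$\mathrm{Hom}(W,V/W)\to\mathrm{Sym}^2(W^\vee)^{\oplus2},\qquad\varphi\mapsto\big(w\mapsto b_i(w,\varphi w)\big)_{i=0,1}.$$
We claim that it is surjective, for any $r$.

A linear form on the target is a pair of symmetric maps $\alpha_0,\alpha_1:W^\vee\to W$. It kills the image exactly when $B_0\alpha_0+B_1\alpha_1=0$, where $B_i:W\to V^\vee$ is induced by $b_i$.

Put $W'=\operatorname{im}\alpha_0+\operatorname{im}\alpha_1$ and $m=\dim W'$. By symmetry, $\ker\alpha_0\cap\ker\alpha_1$ is the annihilator of $W'$. So $(\alpha_0,\alpha_1):W^\vee\to W'\oplus W'$ has rank $m$. Its image is killed by $(B_0,B_1)$, hence $\dim(B_0W'+B_1W')\le m$. If $m>0$, some $sB_0+tB_1$ with $(s,t)\neq(0,0)$ is therefore not injective on $W'$, contradicting (2.1). This proves the claim.

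The claim gives smoothness and the dimension. For $r=g+1$ the source is smaller than the target, so $I_{g+1}$ is empty.

For surjectivity, we may take $S$ to be the open set of smooth pencils in a Grassmannian over $\mathbf Z$. It is irreducible, and the image of $I_r$ is open and closed. The image is nonempty by the classical case over $\mathbf C$ [Re]. ∎

Let $q:\mathcal V\to\mathcal O(1)$ be a quadratic form on a scheme $Y$ with values in a line bundle. Its *graded Clifford algebra* is
$$\mathcal C(q)=\Big(T(\mathcal V)\otimes\bigoplus_{j\in\mathbf Z}\mathcal O(j)\Big)\Big/\big(v\otimes v-q(v)\big),$$
with $\mathcal V$ in degree 1 and $\mathcal O(1)$ in degree 2. Thus $\mathcal C_{i+2}=\mathcal C_i(1)$. Where $\mathcal O(1)$ is trivialized, $\mathcal C_0\oplus\mathcal C_1$ is the usual Clifford algebra.

Call $q$ *primitive* if it is nonzero on every fibre. Then each $\mathcal C_i$ locally contains a unit of $\mathcal C(q)$. Hence $M_i=\mathcal C_i\otimes_{\mathcal C_0}M_0$ for every graded left module $M$, and similarly for right modules.

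A *double cover* is a finite locally free map of degree 2. Its conjugation $z\mapsto\operatorname{Tr}z-z$ is denoted by $\sigma$.

**Lemma 2.2** (Kneser, Wood). *Let $\bar q:E\to\mathcal O(1)$ be a primitive form of rank two on $Y$. Then $\pi:D=\operatorname{Spec}\mathcal C_0(\bar q)\to Y$ is a double cover, and the left module $\mathcal C_1(\bar q)=E$ is $\pi_*L$ for a line bundle $L$ on $D$.*

*This gives an equivalence between triples $(E,\mathcal O(1),\bar q)$ and pairs $(D\to Y,L)$. Its inverse is the norm form $\pi_*L\to\operatorname{Nm}L$. Moreover:*

- *$\pi_*\mathcal O_D/\mathcal O_Y\cong(\Lambda^2E)(-1)$;*
- *$ez=\sigma(z)e$ for $e\in E$ and $z\in\mathcal C_0(\bar q)$;*
- *locally on $Y$, the scheme $D$ is isomorphic to $\{\bar q=0\}\subset\mathbf P(E)$.*

*Proof.* Locally choose a basis $e,f$ such that $\bar q(e)$ trivializes $\mathcal O(1)$. Write $\bar q(xe+yf)=x^2+\mu xy+\nu y^2$ and put $z=fe$. Then
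$$\mathcal C_0=\mathcal O[z]/(z^2-\mu z+\nu),\qquad ze=f,\qquad ez=\sigma(z)e,\qquad\bar q(\zeta e)=\operatorname{Nm}\zeta\quad(\zeta\in\mathcal C_0).$$
Conversely, start with $\mathcal O[z]/(z^2-\mu z+\nu)$ acting on itself, with basis $e=1$, $f=z$. Its norm form is the form above, and the Clifford element $fe$ acts as $z$. These identifications glue, because they are equalities of subalgebras of $\mathcal End(E)$. The remaining assertions follow from the same formulas. ∎

Let $(V,A)$ be a pencil and $W\subset V$ an isotropic subbundle of rank $g$. Put $N=V/W$. The polar form induces a map $\beta:N_P\to W_P^\vee(1)$. For a smooth pencil, $\beta$ is surjective by (2.1). Whenever $\beta$ is surjective, we have an exact sequence
$$0\to E\to N_P\xrightarrow{\ \beta\ }W^\vee_P(1)\to0,\qquad E=W^\perp/W.\tag{2.2}$$
The bundle $E$ has rank 2 and degree $-g$. The form $q$ induces $\bar q:E\to\mathcal O_P(1)$, called the *hyperbolic reduction*.

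**Lemma 2.3.** *Suppose that $\beta$ is surjective. The pencil is smooth if and only if $Z=\{\bar q=0\}\subset\mathbf P(E)$ is smooth over $S$ of relative dimension 1. In that case $\bar q$ is primitive.*

*Proof.* Work in a geometric fibre, near a point of $P$ where $q=q_0+tq_1$. A point $[\bar x]$ over $t=0$ is a non-smooth point of the divisor $Z$ exactly when
$$\bar q_0(\bar x)=0,\qquad\bar b_0(\bar x,\cdot)=0,\qquad\tfrac{d}{dt}\,\bar q(\bar x(t))\big|_{t=0}=0,$$
where $\bar x(t)$ is a local section of $E$ through $\bar x$.

The form $b_0$ pairs $W$ perfectly with $V/W^\perp$. So the second condition says that $\bar x$ has a lift $x\in V\setminus W$ with $b_0(x,\cdot)=0$. For a section $x(t)$ of $W^\perp$ through this lift,
$$q(x(t))\equiv q_0(x)+t\,q_1(x)\pmod{t^2}.$$
Thus the non-smooth points of $Z$ correspond to the failures of (2.1) outside $\mathbf P(W)$. There are no failures on $\mathbf P(W)$, since $\beta$ is surjective.

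Finally, if $\bar q=t\bar q'$ near $t=0$, then a zero of $\bar q'$ over $t=0$ is a non-smooth point of $Z$. ∎

So a smooth pencil with a point $W\in F(S)$ gives a pair $(D,L)$. The next proposition shows that this pair determines the pencil.

**Proposition 2.4.** *The functor $(V,A,W)\mapsto(D,L)$ is an equivalence between*

- *smooth pencils over $S$ with a point $W\in F(S)$, and*
- *hyperelliptic curves of genus $g$ over $S$ with a line bundle of relative degree 1.*

*It commutes with base change and takes each scalar on $V$ to the same scalar on $L$.*

*Proof.* By Lemmas 2.2 and 2.3, $D$ is smooth. On geometric fibres, $\pi_*\mathcal O_D/\mathcal O_P\cong\mathcal O(-g-1)$, so $D$ is connected of genus $g$. Also $\chi(L)=\chi(E)=2-g$, so $\deg L=1$.

Conversely, let $\pi:D\to P$ and $L$ be given. The bundle $\mathcal O_P(1):=\operatorname{Nm}L$ has degree 1, so $P=\mathbf P(A)$ with $A^\vee=p_*\mathcal O_P(1)$. Let $\bar q$ be the norm form on $E=\pi_*L$. We show that $\bar q$ is the reduction of a triple $(V,q,W)$ which is unique up to unique isomorphism.

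*Step 1: the sequence (2.2).* On geometric fibres $H^0(E(-1))=0$, because $L\otimes\pi^*\mathcal O(-1)$ has degree $-1$. Hence $E^\vee\cong\mathcal O(i)\oplus\mathcal O(g-i)$ with $0\le i\le g$. So $N^\vee:=p_*E^\vee$ is locally free of rank $g+2$, and $N_P^\vee\to E^\vee$ is surjective.

The kernel has no cohomology on the fibres. It is therefore canonically $W_P(-1)$ for a bundle $W$ of rank $g$ on $S$. We obtain
$$0\to W_P(-1)\to N_P^\vee\to E^\vee\to0,\tag{2.3}$$
whose dual has the form (2.2). Applying $p_*$ shows that any resolution of $E^\vee$ of this shape is uniquely isomorphic to this one.

*Step 2: the quadratic form.* We need an extension $0\to W\to V\to N\to0$ and a form $q$ on $V_P$ that vanishes on $W$ and induces $\beta$ and $\bar q$. Objects that are unique up to unique isomorphism glue, so we may assume that $S$ is affine. Then $V=W\oplus N$, and necessarily
$$q(w+n)=\langle w,\beta n\rangle+r(n),\qquad r\in H^0\big(P,\mathrm{Sym}^2(N_P^\vee)(1)\big),\qquad r|_E=\bar q.$$
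The automorphisms of the extension are the maps $\varphi\in\mathrm{Hom}(N,W)$. Such a map changes $r(n)$ by $\langle\varphi n,\beta n\rangle$. So existence and uniqueness amount to the exactness of
$$0\to\mathrm{Hom}(N,W)\to H^0\big(\mathrm{Sym}^2(N_P^\vee)(1)\big)\to H^0\big(\mathrm{Sym}^2(E^\vee)(1)\big)\to0.\tag{2.4}$$

The locally split sequence (2.3) gives, in every characteristic, an exact Koszul complex
$$0\to(\Lambda^2W)_P(-1)\to(W\otimes N^\vee)_P\to\mathrm{Sym}^2(N_P^\vee)(1)\to\mathrm{Sym}^2(E^\vee)(1)\to0.$$
The first term has no cohomology, and the second has no higher cohomology. This proves (2.4).

Since $\beta$ is surjective, no member $q_t$ vanishes, so $A\to\mathrm{Sym}^2(V^\vee)$ is a subbundle. The resulting pencil is smooth by Lemma 2.3. The compatibility with base change and scalars is clear from the construction. ∎

## 3. Clifford modules and the proof of Theorem A

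Fix a smooth pencil over $S$ and put $\mathcal C=\mathcal C(q)$. For an isotropic subbundle $\mathcal W\subset V_P$, define the graded left module
$$M(\mathcal W)=\mathcal C/\mathcal C\mathcal W.$$
Take a local basis of $V_P$ that ends with a basis of $\mathcal W$. The ordered monomials in the other basis vectors give local bases of the graded pieces of $M(\mathcal W)$. Filtering by the length of monomials, we find
$$\operatorname{gr}M(\mathcal W)_i=\bigoplus_{j\ge0}\Lambda^{2j+i}(V_P/\mathcal W)(-j)\qquad(i=0,1).\tag{3.1}$$
For $W\subset V$ we write $M(W)=M(W_P)$.

**Lemma 3.1.** *Let $U,W\subset V$ be isotropic subbundles. Every $\mathcal C_0$-linear map $M(U)_0\to M(W)_0$ sends $1$ to $a\cdot1$ for some $a\in\Gamma(S,\mathcal O_S)$ with $aU\subset W$. In particular, $M(U)_0\cong M(W)_0$ implies $U=W$.*

*Proof.* By (3.1), $p_*M(W)_0=\mathcal O_S\cdot1$. This gives $a$.

Since $\mathcal C_{-1}U$ kills $1\in M(U)_0$, we have $\mathcal C_{-1}\cdot au=0$ in $M(W)$ for $u\in U$. Locally $\mathcal C_{-1}$ contains a unit, so $au=0$ in $M(W)_1$. This module contains $(V/W)_P$, so $au\in W$.

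For an isomorphism, $a$ is a unit. So $U\subset W$, and the inverse map gives $W\subset U$. ∎

**Lemma 3.2.** *Let $W\in F(S)$, with reduction $(E,\bar q)$ and associated pair $(D,L)$. Then $M(W)_0$ is canonically a vector bundle of rank $2^g$ on $D$, and:*

1. *$\mathcal C_0\cong\mathcal End_{\mathcal O_D}(M(W)_0)$;*
2. *$M(W)_1\cong M(W)_0\otimes_{\mathcal O_D}L$ as $\mathcal C_0$-modules;*
3. *$xz=\sigma(z)x$ for $x\in\mathcal C_1$ and $z$ in the centre of $\mathcal C_0$.*

*Proof.* A section of $W^\perp$ anticommutes with $W$, so it acts on $M=M(W)$ by right multiplication. Sections of $W$ act by zero. Thus $M$ is a graded right module over $\bar{\mathcal C}=\mathcal C(\bar q)$.

Work locally on $P$ and trivialize $\mathcal O(1)$. Since $\beta$ is surjective, there are a basis $w_i$ of $W$ and vectors $y_j$ with $b(w_i,y_j)=\delta_{ij}$. The vectors
$$y_j-q(y_j)w_j-\sum_{i<j}b(y_i,y_j)w_i$$
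span an isotropic subbundle $W'$ dual to $W$. Hence $V_P=(W\oplus W')\perp E$.

The Clifford algebra of the hyperbolic space $W\oplus W'$ is $\mathcal End(\Lambda W')$. Consequently $M=\Lambda W'\otimes\bar{\mathcal C}$ is a free right $\bar{\mathcal C}$-module of rank $2^g$. Let $\varepsilon$ be the parity operator on $\Lambda W'$. An element $a\otimes e$ of the graded tensor product $\mathcal C$ acts on $M$ as $a\varepsilon^{\deg e}\otimes e$. So $\mathcal C\to\mathcal End_{\bar{\mathcal C}}(M)$ is an isomorphism.

Since $\bar q$ is primitive, $M_0$ is locally free of rank $2^g$ over $\bar{\mathcal C}_0=\mathcal O_D$, and $M=M_0\otimes_{\bar{\mathcal C}_0}\bar{\mathcal C}$. This gives (1) and (2).

For (3), a central element $z$ acts on $M_0$ as right multiplication by the corresponding element $\bar z\in\bar{\mathcal C}_0$. By Lemma 2.2, it acts on $M_1=M_0E$ as right multiplication by $\sigma(\bar z)$. So for $m\in M_0$,
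$$xzm=(xm)\bar z=\sigma(z)xm.$$
Multiply on the left by a local unit of degree $-1$ and use that $M_0$ is a faithful $\mathcal C_0$-module. This gives $xz=\sigma(z)x$. ∎

**The curve $C$.** Define $\pi:C\to P$ as the spectrum of the centre of $\mathcal C_0$. By Lemma 2.1, $F\to S$ has sections étale locally. By Lemma 3.2(1), each section $W$ gives a canonical isomorphism $C\cong D$. Hence $C$ is a hyperelliptic curve of genus $g$, and its formation commutes with base change.

Over a nondegenerate member $q_t$, the points of $D$ are the two isotropic lines of $E_t$. They correspond to the two maximal isotropic subspaces containing $W$, one in each ruling. So $C$ is the usual curve of rulings.

Lemma 3.2(3) and the formula $M_1=\mathcal C_1\otimes_{\mathcal C_0}M_0$ give, for a line bundle $\mathcal N$ on $C$,
$$M(\mathcal W)_0\cong M(\mathcal W')_0\otimes\mathcal N\quad\Longrightarrow\quad M(\mathcal W)_1\cong M(\mathcal W')_1\otimes\sigma^*\mathcal N.\tag{3.2}$$

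For an $S$-scheme $T$ and $W,W'\in F(T)$, put
$$L_W=\mathcal Hom_{\mathcal C_0}\big(M(W)_0,M(W)_1\big),\qquad\delta(W',W)=\mathcal Hom_{\mathcal C_0}\big(M(W')_0,M(W)_0\big).$$
By Lemma 3.2 and Morita equivalence, these are line bundles on $C_T$. The pair $(C_T,L_W)$ is canonically the pair $(D,L)$ of Proposition 2.4. Moreover
$$M(W)_0\cong M(W')_0\otimes\delta(W',W).\tag{3.3}$$
By (3.1), $M(W)_0$ and $M(W')_0$ have the same Euler characteristic on fibres. So $\delta(W',W)$ has degree 0.

**Proposition 3.3.** *The scheme $F$ is a $J$-torsor with difference map $W'-W=[\delta(W',W)]$. The map $\lambda(W)=[L_W]$ makes it a 2-covering of $\mathrm{Pic}^1_{C/S}$.*

*Proof.* Composition gives
$$\delta(W'',W')\otimes\delta(W',W)\cong\delta(W'',W).$$
If $[\delta(W',W)]=0$ in $J(T)$, then $\delta(W',W)$ is trivial locally on $T$. Then $W'=W$ by (3.3) and Lemma 3.1.

Work étale locally and choose $W\in F(S)$. By the above, $[\delta(\cdot,W)]:F\to J$ is a proper monomorphism, hence a closed immersion. Both schemes are smooth over $S$ of relative dimension $g$. The geometric fibres of $F$ are nonempty, and those of $J$ are irreducible. So the map is an isomorphism on fibres, and hence an isomorphism. This proves the first assertion.

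Put $\delta=\delta(W',W)$. By (3.2) and (3.3),
$$L_W\cong L_{W'}\otimes\sigma^*\delta\otimes\delta^{-1}.$$
The bundle $\delta\otimes\sigma^*\delta=\pi^*\operatorname{Nm}\delta$ comes from $T$, because $\operatorname{Nm}\delta$ has degree 0 on the fibres of $P_T$. Therefore $\lambda(W')=\lambda(W)+2[\delta]$. ∎

**Proof of Theorem A.** The geometric fibres of $X$ are smooth complete intersections of dimension at least 3. By the Grothendieck–Lefschetz theorem and the vanishing of $H^1(\mathcal O_X)$, the group $\mathrm{Pic}_{X/S}$ is constant, generated by $\mathcal O_X(1)$. Also $V^\vee$ is the direct image of $\mathcal O_X(1)$, and $A$ is the bundle of quadrics containing $X$.

Hence, locally on $S$, an isomorphism of base loci comes from an isomorphism of pencils, unique up to a scalar. Scalars act trivially on $(C,F,\lambda)$. So this triple depends functorially on $X$ alone.

Both groupoids in the theorem satisfy étale descent; for $X$, use the ample anticanonical bundle. Thus the functor is defined on all of $\mathcal X_g(S)$, and we may argue étale locally.

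Dividing the isomorphisms in Proposition 2.4 by scalars gives the following statement.

> $(\ast)$ Let $W\in F(S)$ and $W'\in F'(S)$. Isomorphisms $X\to X'$ taking $W$ to $W'$ correspond bijectively to isomorphisms $C\to C'$ taking $\lambda(W)$ to $\lambda'(W')$.

*Full faithfulness.* Let $(\alpha,\phi):(C,F,\lambda)\to(C',F',\lambda')$ be an isomorphism, and choose $W\in F(S)$. By $(\ast)$, there is a unique $\gamma:X\to X'$ that induces $\alpha$ and takes $W$ to $\phi(W)$. The map $F\to F'$ induced by $\gamma$ is equivariant and agrees with $\phi$ at $W$. So it equals $\phi$.

*Essential surjectivity.* Given a triple $(C,F,\lambda)$, choose $x\in F(S)$ and a line bundle $L$ representing $\lambda(x)$. Proposition 2.4 gives a smooth pencil with curve $C$ and a point $W$ with $L_W\cong L$. The equivariant map sending $W$ to $x$ is an isomorphism of 2-coverings.

*The sequence (1.1).* The automorphisms of $(C,F,\lambda)$ over the identity of $C$ are the translations by $J[2]$. After choosing $W\in F(S)$, the lifts of an automorphism $\alpha$ of $C$ correspond to the points of $\lambda^{-1}(\alpha_*\lambda(W))$. This is an fppf torsor under $J[2]$, since multiplication by 2 on $J$ is finite and faithfully flat. ∎

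## 4. Proof of Corollary B

From now on $S=\operatorname{Spec}k$, with $k$ algebraically closed.

(1) Fix $L\in\mathrm{Pic}^1(C)$. Every 2-covering is isomorphic to $J\to\mathrm{Pic}^1_C$, $a\mapsto[L]+2a$. Now apply Theorem A.

(2) Write $C$ as $z^2+hz=f$ in $\mathbf P(1,1,g+1)$. The cover $C\to\mathbf P^1$ is separable because $g>0$, so we may assume that it is unramified over $t=0$. Translating $z$ by a constant gives $f(0)=0$, and then $h(0)\ne0$. Scaling $z$ gives $h(0)=1$. Replacing $z$ by $z+f_1t$ removes the linear term of $f$.

Consider the pencil $sq_0+tq_1$ of (1.2). The subspace
$$W=\{x_0=\dots=x_g=y_0=0\}$$
is isotropic. The map $\beta$ is given by the forms $sx_i-tx_{i-1}$ for $1\le i\le g$, so it is surjective. Its kernel $E=\mathcal O\oplus\mathcal O(-g)$ is parametrized by $y_0=u$ and $x_i=s^{g-i}t^iv$. For $s=1$,
$$\bar q=t\,u^2+h(t)\,uv-\frac{f(t)}t\,v^2.$$
This form is primitive on all of $\mathbf P^1$: the coefficient of $u^2$ vanishes only at $t=0$, where $h=1$. Its even Clifford algebra is defined by $z^2+hz=f$. By Lemmas 2.2 and 2.3, the pencil is smooth and its curve is $C$. Now apply (1).

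(3) The group scheme $\mathrm{Aut}_C$ is étale, since $H^0(C,T_C)=0$. The assertions about $\mathrm{Aut}_X^0$ and $\mathrm{Aut}_X(k)$ therefore follow from (1.1). In characteristic two,
$$H^0(X,T_X)=\operatorname{Lie}J[2]=\operatorname{Lie}J=H^1(C,\mathcal O_C).\qquad∎$$

## 5. Proof of Theorem D

We use a standard fact, valid in every characteristic [Ses]. Stable bundles of rank 2 and degree 1 on $C$ have a fine projective moduli space. The locus $\mathrm{SU}_C(2,\xi)$ with given determinant $\xi$ is smooth and irreducible of dimension $3g-3$. Twisting by line bundles identifies the spaces for all $\xi$ of odd degree.

Fix $W_0\in F(k)$. Put $L_0=L_{W_0}$ and $H=\pi^*\mathcal O(1)\cong L_0\otimes\sigma^*L_0$. By Lemma 3.2, the functor
$$\Phi(M)=\mathcal Hom_{\mathcal C_0}\big(M,M(W_0)_0\big)$$
is an exact anti-equivalence from $\mathcal C_0$-modules that are vector bundles on $C$ to vector bundles on $C$. The same holds after any base change. We have $\Phi(M(W)_0)=\delta(W,W_0)$.

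Let $U\in I_{g-1}(T)$. By (3.1), $M(U)_0$ is flat over $T$ and torsion-free on the fibres. So it is a vector bundle on $C_T$, of rank $2^{g+1}$. Hence
$$\mathcal E_U=\Phi(M(U)_0)$$
is a vector bundle of rank two.

**Lemma 5.1.** *For $U\in I_{g-1}(k)$, the bundle $\mathcal E_U$ is stable, with determinant $\sigma^*L_0$.*

*Proof.* The form induced on $U^\perp/U$ has rank four. By Tsen's theorem it has a nontrivial zero over $k(P)$. Saturating, we get an isotropic subbundle $\mathcal W\subset V_P$ of rank $g$ containing $U_P$. Right multiplication gives a sequence
$$0\to M(\mathcal W)_{-1}\otimes(\mathcal W/U_P)\to M(U)_0\to M(\mathcal W)_0\to0.$$
It is right exact by definition, and exact on the left by comparing ranks.

Put $\mathcal N=\Phi(M(\mathcal W)_0)$. By (3.2),
$$M(\mathcal W)_{-1}\cong M(W_0)_0\otimes L_0\otimes\sigma^*\mathcal N^{-1}\otimes H^{-1}.$$
Applying $\Phi$ therefore gives
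$$0\to\mathcal N\to\mathcal E_U\to\sigma^*(\mathcal N\otimes L_0)\otimes\pi^*(\mathcal W/U_P)^{-1}\to0.$$
So $\det\mathcal E_U\cong\sigma^*L_0\otimes H^m$ for some integer $m$. By (3.1), $\chi(M(U)_0)$ is independent of $U$, and hence so is $m$. Taking $U\subset W_0$ and $\mathcal W=(W_0)_P$ shows that $m=0$.

Suppose that $\mathcal E_U$ has a line subbundle $\mathcal N'$ of degree $d\ge1$. Choose an effective divisor $Z$ of degree $d$. By Proposition 3.3, $\mathcal N'(-Z)\cong\delta(W,W_0)$ for some $W\in F(k)$. The inclusion $\mathcal N'(-Z)\to\mathcal E_U$ corresponds to a nonzero map $M(U)_0\to M(W)_0$ vanishing along $Z$. But by Lemma 3.1, a nonzero map has the generator $1$ in its image, so it is surjective. This contradiction proves stability. ∎

The scheme $I_{g-1}$ is reduced by Lemma 2.1. So Lemma 5.1 gives a morphism
$$I_{g-1}\to\mathrm{SU}_C(2,\sigma^*L_0),\qquad U\mapsto\mathcal E_U.$$
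If two $T$-points $U,U'$ have the same image, then $\mathcal E_U\cong\mathcal E_{U'}$ locally on $T$. Then $U=U'$ by Lemma 3.1. So the morphism is a proper monomorphism, hence a closed immersion. Its source is nonempty of dimension $3g-3$ by Lemma 2.1, and its target is integral of the same dimension. It is therefore an isomorphism. ∎

## 6. Proof of Theorem C

Let $q_0,q_1$ span the pencil, with $q_0$ nondegenerate. We use the following standard facts on the spinor variety $\Omega$, valid in every characteristic (see [Ch], [EKM]).

- $\Omega$ is smooth and projective, of dimension $g(g+1)/2$.
- Its Picard scheme is $\mathbf Z$, generated by a very ample bundle $\mathcal O(1)$ with $h^0=2^g$. If $\Pi$ denotes the tautological bundle, then $\mathcal O(2)\cong\det\Pi^\vee$.
- A similitude of $q_0$ that acts trivially on the centre of the even Clifford algebra preserves $\Omega$.

### 6.1. The involution

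By Lemma 2.1, $q_1|_\Pi\ne0$ for every $\Pi\in\Omega$. A hyperplane $W=\ker l\subset\Pi$ lies in $F$ exactly when $q_1|_\Pi=l\,l'$ for a linear form $l'$, which is then unique. The same holds for points with values in any scheme. So, as a scheme over $\Omega$,
$$F=\big\{(\Pi,[l],[l']):\ [l],[l']\in\mathbf P(\Pi^\vee),\ [l\,l']=[q_1|_\Pi]\big\}.\tag{6.1}$$
Exchanging $l$ and $l'$ defines an involution $\tau$ of $F$. The image of $\kappa$ is $K$, and its fibres are, as sets, the orbits of $\tau$.

First we check that $\tau$ is not the identity. Suppose $\tau W=W$, and put $\Pi=\kappa(W)$. Then $q_1|_\Pi$ is a multiple of $l^2$, so $b_0(W,\Pi)=b_1(W,\Pi)=0$. A vector of $\Pi\setminus W$ then gives a nonzero section of $E=\pi_*L_W$. So $\lambda(W)$ is effective. Since $\lambda$ is surjective and $g\ge2$, a general $W$ is not fixed.

Now suppose $\tau W\ne W$, and put $U=W\cap\tau W\in I_{g-1}(k)$. The module $M(U)_0$ surjects onto $M(W)_0$ and onto $M(\tau W)_0$. So $\delta(W,W_0)$ and $\delta(\tau W,W_0)$ are line subbundles of $\mathcal E_U$. They are not isomorphic, so they are generically independent. Taking determinants and using Lemma 5.1, we find that the degree one class
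$$[\sigma^*L_0]-(W-W_0)-(\tau W-W_0)$$
is effective.

This class defines a morphism $F\to\mathrm{Pic}^1_C$ with image in the curve $C$. The image is a translate of an abelian subvariety, and $C$ has genus at least 2. So the image is a point. Thus $(W-W_0)+(\tau W-W_0)$ is constant. Since $J(k)$ is 2-divisible, we can choose the origin of $F$ so that $\tau=-1$.

We have obtained a finite bijective morphism $J/\pm1\to K$. At a point with $[l]\ne[l']$, a tangent vector to the fibre of $\kappa$ is a pair
$$\dot l\in\Pi^\vee/kl,\quad\dot l'\in\Pi^\vee/kl'\qquad\text{with}\qquad l\,\dot l'+l'\,\dot l\in k\,l\,l'.$$
Unique factorization forces $\dot l=\dot l'=0$. So $\kappa$ is unramified there. The map $J\to J/\pm1$ is étale at these points. Hence $J/\pm1\to K$ is an isomorphism outside the image of $J[2](k)$. Since $J/\pm1$ is normal, this proves (1).

### 6.2. The linear system

Write $\equiv$ for numerical equivalence. Let $\mathcal W$ be the tautological bundle on $F$, and let $\mathcal L=L_{\mathcal W}$ be the corresponding line bundle on $F\times C$. Let $c,c'\in C$ be the two points over $q_0$.

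Let $\mathcal P$ be the Poincaré bundle on $\mathrm{Pic}^1_C\times C$ that is trivial along $c$. Its restriction along any point of $C$ is algebraically trivial. We have
$$\mathcal L\cong(\lambda\times1)^*\mathcal P\otimes\mathcal B$$
for a line bundle $\mathcal B$ on $F$. Since $\operatorname{Nm}\mathcal L\cong\mathcal O_P(1)$, the bundle $\mathcal L_c\otimes\mathcal L_{c'}$ is trivial. Therefore
$$\mathcal B\equiv\mathcal L_c\equiv\mathcal L_{c'}\equiv0.$$

Twisting (2.2) by $\mathcal O(-1)$ gives
$$\mathrm{pr}_{F*}(\mathcal L\otimes H^{-1})=0,\qquad R^1\mathrm{pr}_{F*}(\mathcal L\otimes H^{-1})\cong\mathcal W^\vee.$$
For any twist of $\mathcal P$ by a line bundle on $C$, the inverse of the determinant of cohomology has class $\Theta$. Indeed, in degree $g-1$ it is the theta bundle, and twisting by a point changes it by an algebraically trivial bundle. Hence
$$\det\mathcal W^\vee\equiv\lambda^*\Theta\equiv4\Theta.$$

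The quotient $\kappa^*\Pi/\mathcal W$ is an isotropic line subbundle of $\mathcal L_c\oplus\mathcal L_{c'}$ for the norm form. So it is one of the two summands, and it is numerically trivial. Thus $\kappa^*\mathcal O(2)\equiv4\Theta$, and $\mathcal M:=\kappa^*\mathcal O(1)\equiv2\Theta$. It follows that $\mathcal M$ is a translate of $\mathcal O(2\Theta)$.

The theta group scheme $\mathcal G(\mathcal M)$ is an extension of $J[2]$ by $\mathbf G_m$. By Mumford's theorem, valid in every characteristic ([Sek], [MB, Chapter V]), the sections of an ample line bundle on an abelian variety form an irreducible representation of its theta group scheme.

By Theorem A, the group scheme $J[2]$ acts on $X$, inducing the translations on $F$ and the identity on $C$. Its points therefore lift locally to similitudes of $q_0$ that act trivially on the centre of the even Clifford algebra. So $J[2]$ acts on $\Omega$, and $\kappa$ is equivariant.

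Locally on $T$, every point of $J[2](T)$ lifts to an automorphism of $(\Omega_T,\mathcal O(1))$. Pulling back by $\kappa$ gives a point of $\mathcal G(\mathcal M)(T)$ above it. Hence the image of
$$\kappa^*:H^0(\Omega,\mathcal O(1))\to H^0(F,\mathcal M)$$
is a nonzero subrepresentation of $\mathcal G(\mathcal M)$. So $\kappa^*$ is surjective. Both spaces have dimension $2^g$, so it is bijective. This proves (2).

### 6.3. The fixed points

If $g=2$, then $K$ is a surface in $\mathbf P^3$, with isolated singularities by (1). It is normal by Serre's criterion, so $K\cong J/\pm1$.

For general $g$, let $W$ be a fixed point of $\tau$. Put
$$\Pi_0=\kappa(W),\qquad B=\widehat{\mathcal O}_{\Omega,\Pi_0},\qquad R=\widehat{\mathcal O}_{F,W},$$
and let $\mathfrak m_B$ and $\mathfrak m$ be the maximal ideals. Let $\bar B\subset R^\tau$ be the image of $B$. By (1), $K$ is normal at $\Pi_0$ if and only if $\bar B=R^\tau$.

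Choose a local basis $X_0,\dots,X_g$ of $\Pi^\vee$ with $q_1|_{\Pi_0}=X_0^2$. After dividing by a unit,
$$q_1|_\Pi=X_0^2+\sum_ia_iX_0X_i+\sum_in_iX_i^2+\sum_{i<j}m_{ij}X_iX_j,\qquad a_i,n_i,m_{ij}\in\mathfrak m_B,$$
where the indices run from 1 to $g$. Write $l=X_0+\sum u_iX_i$ and $l'=X_0+\sum v_iX_i$. By (6.1),
$$R=B[[u,v]]\big/\big(u_i+v_i-a_i,\ \ u_iv_i-n_i,\ \ u_iv_j+u_jv_i-m_{ij}\big),$$
and $\tau$ exchanges $u_i$ and $v_i$. This presentation gives
$$\mathfrak m/\mathfrak m^2\cong\mathfrak m_B/\big(\mathfrak m_B^2+(n_i,m_{ij})\big)\ \oplus\ \bigoplus_{i=1}^gk\,u_i.$$
But $R$ is regular of dimension $g$. Hence
$$R=k[[u_1,\dots,u_g]],\qquad\mathfrak m_B=(n_i,m_{ij}).\tag{6.2}$$
Put $\mathfrak b=\mathfrak m_BR$. The presentation also gives
$$R/\mathfrak b=k[u_1,\dots,u_g]/(u_i^2,\ 2u_iu_j).\tag{6.3}$$

**Characteristic $\neq2$.** By (6.3), $a_i\in\mathfrak m^2$. So the elements $w_i=u_i-v_i=2u_i-a_i$ generate $\mathfrak m$, and $\tau w_i=-w_i$. The ring $R^\tau$ is topologically generated by
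$$w_i^2=a_i^2-4n_i,\qquad w_iw_j=a_ia_j-2m_{ij}.$$
These lie in $\bar B$, so $\bar B=R^\tau$.

**Characteristic two, $g\ge3$.** We show that the invariant
$$\psi=u_1u_2u_3+v_1v_2v_3$$
does not lie in $\bar B$.

The ideal $\mathfrak a=(a_1,\dots,a_g)R\subset\mathfrak b$ defines the fixed scheme of $\tau$, which is the finite scheme $J[2]$. So $a_1,\dots,a_g$ is a regular sequence, and $\mathfrak a/\mathfrak a^2$ is free over $R/\mathfrak a$. Consequently
$$\mathfrak a/\mathfrak b\mathfrak a\ \text{ is free over }\ R/\mathfrak b=k[u]/(u_1^2,\dots,u_g^2),\ \text{ with basis }a_1,\dots,a_g.\tag{6.4}$$

Since $v_i=u_i+a_i$, we have
$$m_{ij}=u_ia_j+u_ja_i\in\mathfrak m\mathfrak a\subset\mathfrak m\mathfrak b.$$
By (6.2) and Nakayama's lemma, $\mathfrak b=(n_1,\dots,n_g)R$. So the $n_i$ form a system of parameters, and $R$ is free over its subring $R_0=k[[n_1,\dots,n_g]]$. Again by (6.2),
$$\bar B=R_0+\sum_{i<j}\bar B\,m_{ij}.\tag{6.5}$$

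Use (6.5) to choose $a_i'\in R_0$ congruent to $a_i$ modulo $\sum\bar B\,m_{jl}$. Then $a_i'\equiv a_i$ modulo $\mathfrak m\mathfrak a$, so the $a_i'$ generate $\mathfrak a$. By faithful flatness, $R_0\cap\mathfrak a=\sum R_0a_i'$. Together with (6.5), this gives
$$\bar B\cap\mathfrak a=\sum_i\bar B\,a_i+\sum_{i<j}\bar B\,m_{ij}.$$
Since $\bar B\subset k+\mathfrak b$, the image of $\bar B\cap\mathfrak a$ in $\mathfrak a/\mathfrak b\mathfrak a$ is the $k$-span of the elements
$$a_i\qquad\text{and}\qquad u_ia_j+u_ja_i.$$

On the other hand, $\psi\in\mathfrak a$, and modulo $\mathfrak a^2\subset\mathfrak b\mathfrak a$ we have
$$\psi\equiv u_2u_3\,a_1+u_1u_3\,a_2+u_1u_2\,a_3.$$
By (6.4), this is not in that span. So $\psi\notin\bar B$, and $K$ is not normal at $\Pi_0$. This proves (3).

Every hyperelliptic curve occurs, by Corollary B. So in characteristic two with $g\ge3$, the image of $J$ under $|2\Theta|$ is never normal, whereas $J/\pm1$ is normal. This proves the last assertion of Theorem C. ∎

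### 6.4. One quartic for all quadratic line complexes

Take $g=2$ and the normal form (1.2), in which $q_0$ is the Plücker form. An affine chart of $\Omega=\mathbf P^3$ consists of the planes
$$y_0=\xi x_1+\eta x_2,\qquad y_1=-\xi x_0+\zeta x_2,\qquad y_2=-\eta x_0-\zeta x_1.$$
On such a plane, $q_1=\sum_{i\le j}c_{ij}x_ix_j$, where
$$\begin{aligned}
c_{00}&=\xi-f_2,&c_{11}&=\xi^2+h_2\xi+\zeta-f_4,&c_{22}&=\eta^2+h_3\eta-f_6,\\
c_{01}&=h_1\xi+\eta-f_3,&c_{02}&=h_1\eta-\zeta,&c_{12}&=2\xi\eta+h_3\xi+h_2\eta-f_5.
\end{aligned}$$
This conic is singular exactly when its half-discriminant vanishes:
$$4c_{00}c_{11}c_{22}+c_{01}c_{02}c_{12}-c_{00}c_{12}^2-c_{11}c_{02}^2-c_{22}c_{01}^2=0.$$
The terms of degree five cancel, and $\eta^4$ has coefficient $-1$, so this is a quartic. By Theorem C, $K$ is irreducible of degree $(2\Theta)^2/2=4$. So this is the equation of the Kummer surface of $z^2+hz=f$, in every characteristic and for every 2-rank.
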